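\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[Martingale inequalities]{A stopping time proof of the dual form of Burkholder's $L^p$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp bilinear estimate of Ba\~nuelos, Ga\l\k{a}zka and Os\k{e}kowski for differentially subordinate local martingales in a Hilbert space. It consists in integrating a quadratic inequality obtained by optional sampling at an exit time.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F,\mathbb{P})$ be a complete probability space with a filtration $(\F_s)_{s\geq 0}$ such that $\F_0$ contains the null sets. We consider c\`adl\`ag local martingales with values in a separable Hilbert space $\mathbb{H}$. Passing to $(\F_{s+})$, we may take the filtration to be right-continuous. The bracket $[X,Y]$ is the sum of the brackets of the coordinates in an orthonormal basis. We put $X_{0-}=0$, so that $[X,Y]_0=\langle X_0,Y_0\rangle$ and the measure $d[X,X]$ on $[0,\infty)$ has mass $|\Delta X_s|^2$ at each $s\geq 0$. One says that $Y$ is \emph{differentially subordinate} to $X$ if $d[Y,Y]\leq d[X,X]$ almost surely \cite{BW,W}.

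Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max\{p,q\}$. We write $\|X\|_{L^p}$ for the supremum of $\|X_\tau\|_{L^p}$ over finite stopping times $\tau$. The following result is due to Burkholder \cite{B0,B1} in discrete time and to Wang \cite{W} in general.

\begin{theorem}\label{BWthm}
If $Y$ is differentially subordinate to $X$, then
\begin{equation}\label{moment}
\|Y\|_{L^p}\leq (p^*-1)\|X\|_{L^p}.
\end{equation}
\end{theorem}

The classical proof exhibits a special function of $(X,Y)$, checks its concavity and, in continuous time, applies It\^o's formula to a smoothed version of it. Nazarov, Treil and Volberg \cite{NT,NTV} introduced a dual method, in which $X$ is paired with an arbitrary martingale $Z$. The sharp four-variable function for this method was computed in \cite{BO1}, using Burkholder's function. Ba\~nuelos, Ga\l\k{a}zka and Os\k{e}kowski \cite{BGO} then found a function of two variables, which gave the following theorem. A recent comparison of the direct and dual methods can be found in \cite{BO2}.

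\begin{theorem}\label{mainthm}
Let $X$, $Y$, $Z$ be $\mathbb{H}$-valued local martingales, with $Y$ differentially subordinate to $X$. Then for $1<p<\infty$,
\begin{equation}\label{mainin}
\|[Y,Z]_\infty\|_{L^1}\leq (p^*-1)\|X\|_{L^p}\|Z\|_{L^q},
\end{equation}
and no smaller constant works for all such triples.
\end{theorem}

The function in \cite{BGO} is defined through an implicit equation. One computes its second derivatives, verifies monotonicity and concavity conditions, and transfers these to $\mathbb{R}^d$. After a reduction to finite dimensions, the continuous and jump terms in It\^o's formula are estimated separately.

Our purpose is to prove Theorem \ref{mainthm} without any of these steps. We use optional sampling for $X$ and $|X|^2-[X,X]$, and one elementary inequality. The dimension of $\mathbb{H}$ plays no role, and only one jump has to be examined, namely the jump at an exit time. Theorem \ref{BWthm} is not used; it comes out as a corollary.

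We prove the estimate in a stronger, symmetric form. For each $\omega$, let $A$ be a $\sigma$-finite measure on $[0,\infty)$ dominating $d[X,X]$ and $d[Z,Z]$, for example their sum. Write
\[
d[X,X]=a^2\,dA,\qquad d[Z,Z]=b^2\,dA,\qquad a,\,b\geq 0,
\]
and set
\[
J(X,Z)=\int_{[0,\infty)}ab\,dA .
\]
This does not depend on $A$. If $A$ is the sum of the two measures, the densities can be chosen jointly measurable, so $J(X,Z)$ is a random variable. It equals $\sum_n|df_n||dh_n|$ for discrete-time martingales $f$, $h$, and $\int_0^\infty|H_s||K_s|\,ds$ for the Brownian integrals of $H$ and $K$. The latter is the quantity behind the Littlewood--Paley estimates in \cite{BGO}.

\begin{theorem}\label{Jthm}
For any $\mathbb{H}$-valued local martingales $X$, $Z$ and $1<p<\infty$,
\begin{equation}\label{Jin}
\E J(X,Z)\leq (p^*-1)\|X\|_{L^p}\|Z\|_{L^q}.
\end{equation}
\end{theorem}

The argument has several precedents. Exit from the set $\{|x|+|y|\leq 1\}$, and functions which change form there, come from Burkholder's weak-type estimate \cite{B2}. The $L^p$ function of Burkholder is an integral of dilations of such a function. This appears in the work of Baernstein and Montgomery-Smith \cite{BMS}, and it underlies Os\k{e}kowski's integration method \cite{O}. Our proof is a bilinear counterpart of that method. It is also related to the use of a running maximum as a weight in the Schwarz inequality, as in Garsia's book \cite{G}. The reduction to one range of $p$ by symmetry is used in \cite{BO1,BO2}. What we add is the decomposition \eqref{layers} of $J$ and the estimate of its pieces in Lemma \ref{key}.

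Section 2 contains these two ingredients. In Section 3 we carry out the integration and prove Theorems \ref{Jthm} and \ref{mainthm}, including sharpness. Section 4, which is not needed for the proofs, explains the choice of parameters and the link with the function of \cite{BGO}.

\section{On the method}

Besides optional sampling, we need three textbook facts (see \cite{DM}, and \cite{M} for the vector case).

\begin{itemize}
\item[(a)] For local martingales $Y$, $Z$, the process $\langle Y,Z\rangle-[Y,Z]$ is a local martingale starting from $0$.
\item[(b)] If $\|X\|_{L^p}<\infty$, then $X$ is a uniformly integrable martingale whose limit satisfies $\|X_\infty\|_{L^p}=\|X\|_{L^p}$. Moreover, $X^*=\sup_s|X_s|$ belongs to $L^p$ (Doob).
\item[(c)] Almost surely, $\int_{[0,\infty)}|d[Y,Z]|\leq J(Y,Z)$ (Kunita--Watanabe).
\end{itemize}

With $a$, $b$ and $A$ as above, define
\[
m(X,Z)=\int_{[0,\infty)}\min\{a^2,b^2\}\,dA .
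\]
This is the total mass of the largest measure lying below both $d[X,X]$ and $d[Z,Z]$. For numbers $a,\,b\geq 0$ we have
\[
ab=\frac12\int_0^\infty\min\{a^2,b^2/\lambda^2\}\,d\lambda .
\]
Indeed, if $ab>0$, then the intervals $(0,b/a)$ and $(b/a,\infty)$ each contribute $ab$ to the integral. Tonelli's theorem now gives
\begin{equation}\label{layers}
J(X,Z)=\frac12\int_0^\infty m(X,Z/\lambda)\,d\lambda .
\end{equation}
The advantage of $m$ is that it can be bounded by one bracket up to a stopping time and by the other bracket afterwards.

\begin{lemma}\label{key}
Assume that $X$, $V$, $M=|X|^2-[X,X]$ and $N=|V|^2-[V,V]$ are uniformly integrable martingales. Let $r>0$ and $\tau=\inf\{s\geq 0:|X_s|+|V_s|>r\}$. Then
\begin{equation}\label{keyin}
\E\, m(X,V)\leq \E\Big[\big(|X_\infty|^2+2r|V_\infty|-r^2\big)\one_{\{\tau<\infty\}}+|V_\infty|^2\one_{\{\tau=\infty\}}\Big].
\end{equation}
\end{lemma}

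\begin{proof}
On $\{\tau=\infty\}$ we simply write
\begin{equation}\label{noexit}
m(X,V)\leq [V,V]_\infty=|V_\infty|^2-N_\tau .
\end{equation}
On $\{\tau<\infty\}$, put $x=|X_\tau|$, $v=|V_\tau|$ and $D=(|\Delta V_\tau|^2-|\Delta X_\tau|^2)_+$. We bound the minimum of the two measures by $d[V,V]$ on $[0,\tau)$ and by $d[X,X]$ on $(\tau,\infty)$. Its mass at $\tau$ is $|\Delta V_\tau|^2-D$. Hence
\begin{equation}\label{split}
\begin{split}
m(X,V)&\leq [V,V]_\tau-D+[X,X]_\infty-[X,X]_\tau\\
&=|X_\infty|^2+(v^2-x^2-D)-N_\tau-(M_\infty-M_\tau).
\end{split}
\end{equation}
We claim that
\begin{equation}\label{jump}
(v-r)^2-x^2\leq D .
\end{equation}
By right-continuity, $v-r\geq -x$, so the claim is clear if $v-r\leq x$. Suppose that $v-r>x$ and let $u=|X_{\tau-}|$. We have $|V_{\tau-}|\leq r-u$, also when $\tau=0$. Therefore $|\Delta V_\tau|\geq v-r+u$, while $|\Delta X_\tau|\leq x+u$. It follows that
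\[
D\geq (v-r+u)^2-(x+u)^2\geq (v-r)^2-x^2,
\]
which proves \eqref{jump}.

By \eqref{jump}, the term $v^2-x^2-D$ in \eqref{split} is at most $2r|V_\tau|-r^2$. Together with \eqref{noexit}, this shows that on the whole of $\Omega$,
\[
m(X,V)\leq \big(|X_\infty|^2+2r|V_\tau|-r^2\big)\one_{\{\tau<\infty\}}+|V_\infty|^2\one_{\{\tau=\infty\}}-N_\tau-(M_\infty-M_\tau).
\]
Optional sampling gives $\E N_\tau=\E(M_\infty-M_\tau)=0$ and $\E|V_\tau|\one_{\{\tau<\infty\}}\leq\E|V_\infty|\one_{\{\tau<\infty\}}$. Taking expectations, we get \eqref{keyin}.
\end{proof}

\section{Explicit bounds}

In proving \eqref{Jin} we may assume that both norms on the right are finite and nonzero. Since $J$ is homogeneous in each argument, it suffices to show that
\begin{equation}\label{young}
\E J(X,Z)\leq (p^*-1)\left(\frac{\E|X_\infty|^p}{p}+\frac{\E|Z_\infty|^q}{q}\right)
\end{equation}
and to apply this to martingales of norm one. We may also assume that $|X|^2-[X,X]$ and $|Z|^2-[Z,Z]$ are uniformly integrable martingales. To see this, stop $X$ and $Z$ along a sequence localizing these two processes. The right-hand side of \eqref{young} does not increase, and the left-hand side is recovered by monotone convergence.

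\subsection{The case $p>2$}
Integration of \eqref{keyin} will produce the function
\[
F(x,z,w)=\frac{p-1}{2}\,w^{p-2}x^2+\frac{z^2}{2(p-1)w^{p-2}}+q(p-2)\Big(wz-\frac{w^p}{2}\Big).
\]
We need only one property of it.

\begin{lemma}\label{maj}
If $x\geq 0$, $w>0$ and $0\leq z\leq pw^{p-1}$, then
\[
F(x,z,w)\leq (p-1)\left(\frac{x^p}{p}+\frac{z^q}{q}\right).
\]
\end{lemma}

\begin{proof}
Replacing $(x,z,w)$ by $(cx,c^{p-1}z,cw)$ multiplies both sides by $c^p$, so we may take $w=1$. Using $p(p-2)=(p-1)^2-1$ and $q-1=1/(p-1)$, we find
\[
\frac{F(x,z,1)}{p-1}=\frac{x^2-1}{2}+z+\frac{(q-1)^2}{2}(z-1)^2 .
\]
By Bernoulli's inequality, $(x^2-1)/2\leq (x^p-1)/p$. It remains to show that
\[
h(z)=\frac{z^q}{q}+\frac1p-z-\frac{(q-1)^2}{2}(z-1)^2
\]
is nonnegative on $[0,p]$. The derivative $h'(z)=z^{q-1}-1-(q-1)^2(z-1)$ is concave, since $1<q<2$, and it vanishes at $1$. Furthermore, $h'(p)=p^{q-1}-q\geq 0$, because Bernoulli's inequality gives
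\[
p^{2-q}\leq 1+(2-q)(p-1)=p-1 .
\]
Thus $h'\leq 0$ on $[0,1]$ and $h'\geq 0$ on $[1,p]$, and so $h\geq h(1)=0$ on $[0,p]$.
\end{proof}

\begin{proof}[Proof of \eqref{young} for $p>2$]
For $t>0$ we apply Lemma \ref{key} with
\begin{equation}\label{levels}
V=Z/\lambda,\qquad \lambda=\lambda(t)=(p-1)t^{p-2},\qquad r=qt .
\end{equation}
The corresponding exit time is infinite exactly when
\begin{equation}\label{inside}
\frac{|X_s|}{qt}+\frac{|Z_s|}{pt^{p-1}}\leq 1\qquad\text{for all }s\geq 0 .
\end{equation}
Let $w$ be the infimum of all $t>0$ satisfying \eqref{inside}. The left-hand side of \eqref{inside} is continuous and nonincreasing in $t$, so the exit time is finite if and only if $t<w$. Write $x=|X_\infty|$ and $z=|Z_\infty|$. From \eqref{inside} and $1/p+1/q=1$ we see that
\[
z\leq pw^{p-1},\qquad w\leq\max\big\{X^*,(Z^*)^{1/(p-1)}\big\}.
\]
In particular $\E w^p<\infty$, by (b). The estimate \eqref{keyin} reads
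\[
\E\, m(X,Z/\lambda)\leq \E\left[\Big(x^2+\frac{2qtz}{\lambda}-q^2t^2\Big)\one_{\{t<w\}}+\frac{z^2}{\lambda^2}\one_{\{t\geq w\}}\right].
\]
The map $t\mapsto\lambda(t)$ is an increasing bijection of $(0,\infty)$. We integrate with respect to $\frac12\,d\lambda(t)$ and use \eqref{layers}. Fubini's theorem applies, since the only negative term integrates to a multiple of $\E w^p$. We obtain
\[
\E J(X,Z)\leq \E\left[\frac12\int_0^w\Big(x^2+\frac{2qtz}{\lambda}-q^2t^2\Big)d\lambda(t)+\frac12\int_w^\infty\frac{z^2}{\lambda^2}\,d\lambda(t)\right].
\]
If $w=0$, then $z=0$ and the expression in square brackets vanishes. If $w>0$, then $d\lambda/\lambda=(p-2)\,dt/t$ and $(p-1)q=p$ show that it equals
\[
\frac{\lambda(w)x^2}{2}+q(p-2)wz-\frac{q(p-2)}{2}w^p+\frac{z^2}{2\lambda(w)}=F(x,z,w).
\]
Lemma \ref{maj} now yields \eqref{young}.
\end{proof}

\subsection{The case $1<p\leq 2$}
Since $J(X,Z)=J(Z,X)$, the case $p<2$ is the previous one with $(X,p)$ and $(Z,q)$ interchanged. For $p=2$, the inequality $2ab\leq a^2+b^2$ gives
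\[
2\,\E J(X,Z)\leq\E[X,X]_\infty+\E[Z,Z]_\infty=\E|X_\infty|^2+\E|Z_\infty|^2 .
\]
This completes the proof of Theorem \ref{Jthm}.

\subsection{Proof of Theorem \ref{mainthm}}
By (c) and the differential subordination,
\[
\int_{[0,\infty)}|d[Y,Z]|\leq J(Y,Z)\leq J(X,Z).
\]
Hence, when $X$ and $Z$ have finite norms, the limit $[Y,Z]_\infty$ exists almost surely and \eqref{mainin} follows from \eqref{Jin}.

The constant is already optimal for real martingales with $Y=X$. The example below is a martingale form of the usual test of Hardy's averaging operator minus the identity on power functions; compare \cite{S}. Fix any $1<p<\infty$ and $0<\alpha<1$. Let $T$ be an exponential variable of mean $1$ and let $\varepsilon$ be an independent symmetric sign. Take the augmented filtration generated by the process $\varepsilon\one_{\{T\leq s\}}$. The martingales with terminal values $\varepsilon e^{\alpha T/p}$ and $e^{\alpha T/q}$ are
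\[
X_s=\varepsilon e^{\alpha T/p}\one_{\{T\leq s\}},\qquad
Z_s=e^{\alpha T/q}\one_{\{T\leq s\}}+\frac{q}{q-\alpha}\,e^{\alpha s/q}\one_{\{T>s\}} .
\]
We have $\|X\|_{L^p}^p=\|Z\|_{L^q}^q=\E e^{\alpha T}<\infty$. Since $X$ starts from $0$ and moves only by its jump at $T$,
\[
|[X,Z]_\infty|=|\Delta X_T\,\Delta Z_T|=\frac{\alpha}{q-\alpha}\,e^{\alpha T}.
\]
The constant in \eqref{mainin} is therefore at least $\alpha/(q-\alpha)$, which tends to $p-1$ as $\alpha\to 1$. The same example with $(X,p)$ and $(Z,q)$ interchanged gives the lower bound $q-1$. So the constant is at least $p^*-1$. \qed

\begin{remark}
To deduce \eqref{moment}, assume that $\|X\|_{L^p}<\infty$. Fix a finite stopping time $\tau$ and let $\sigma=\tau\wedge\inf\{s:|Y_s|>n\}$, so that $|Y_s|\leq n+2X^*$ for $s\leq\sigma$. Let $\xi$ be a bounded $\mathbb{H}$-valued variable and $Z_s=\E(\xi\,|\,\F_s)$. The local martingale in (a), stopped at $\sigma$, has an integrable supremum. Therefore
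\[
\E\langle Y_\sigma,\xi\rangle=\E[Y,Z]_\sigma\leq\E J(X,Z)\leq (p^*-1)\|X\|_{L^p}\|\xi\|_{L^q}.
\]
Take the supremum over $\xi$ with $\|\xi\|_{L^q}\leq 1$, let $n\to\infty$ and apply Fatou's lemma.
\end{remark}

\section{On the choice of the exit lines}

Lemma \ref{key} holds for all values of the parameters, and the choice \eqref{levels} can be read off from the example above. Let $p>2$, put formally $\alpha=1$ and write $t=e^{T/p}$. At time $T$ the pair $(|X|,|Z|)$ jumps from $(0,pt^{p-1})$ to $(t,t^{p-1})$. For the estimate to lose nothing, this jump should run along one of the exit lines $x+z/\lambda=r$. The line through these two points has $\lambda=(p-1)t^{p-2}$ and $r=qt$.

These lines also connect our argument with \cite{BGO}. Expanding the square, one checks that
\[
F(x,z,w)=p\big(wz+w^{p-1}x-w^p\big)-xz+\frac{\big(\lambda(w)x+z-pw^{p-1}\big)^2}{2\lambda(w)} .
\]
For $x,\,z>0$, the last term vanishes when $w$ is the parameter of the exit line through $(x,z)$. This $w$ also maximizes the first term, so the value of $F$ there is
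\[
\mathcal{B}(x,z)=p\max_{w\geq 0}\big(wz+w^{p-1}x-w^p\big)-xz .
\]
With $c=(p-1)^{1/q}$, the function $(x,z)\mapsto\mathcal{B}(cx,z/c)$ is the special function of \cite{BGO} for $p>2$. The auxiliary function $\varphi$ of that paper corresponds to $pw/(cx)-1$, and the leaves of its foliation correspond to our exit lines. In the proof above, $w$ is determined by the whole path instead of the current position. This is why no derivative of $\mathcal{B}$ had to be computed.

\begin{thebibliography}{99}

\bibitem{BMS} A. Baernstein II and S. J. Montgomery-Smith, \emph{Some conjectures about integral means of $\partial f$ and $\bar\partial f$}, arXiv:math/9709215.

\bibitem{BGO} R. Ba\~nuelos, T. Ga\l\k{a}zka and A. Os\k{e}kowski, \emph{A dual approach to Burkholder's $L^p$ estimates}, arXiv:2006.08082.

\bibitem{BO1} R. Ba\~nuelos and A. Os\k{e}kowski, \emph{On the Bellman function of Nazarov, Treil and Volberg}, arXiv:1401.7197.

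\bibitem{BO2} R. Ba\~nuelos and A. Os\k{e}kowski, \emph{A dual approach to $L^p$ estimates for orthogonal martingales satisfying the differential subordination}, arXiv:2611.00932.

\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. \textbf{80} (1995), 575--600.

\bibitem{B0} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{B2} D. L. Burkholder, \emph{Differential subordination of harmonic functions and martingales}, Lecture Notes in Math. \textbf{1384}, Springer, 1989, 1--23.

\bibitem{B1} D. L. Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. \textbf{1464}, Springer, 1991, 1--66.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

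\bibitem{G} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{M} M. M\'etivier, \emph{Semimartingales: A Course on Stochastic Processes}, de Gruyter, 1982.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{O} A. Os\k{e}kowski, \emph{Sharp Martingale and Semimartingale Inequalities}, Monografie Matematyczne \textbf{72}, Birkh\"auser, 2012.

\bibitem{S} M. Strzelecki, \emph{The $L^p$-norms of the Beurling--Ahlfors transform on radial functions}, arXiv:1511.07861.

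\bibitem{W} G. Wang, \emph{Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities}, Ann. Probab. \textbf{23} (1995), 522--551.

\end{thebibliography}

\end{document}
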